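\documentclass[reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm,dsfont,mathrsfs,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\BEC}{\mathrm{BEC}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the random field approximation]{A short proof of the random field approximation for the weakly interacting thermal Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mean-field Bose gas on the three-dimensional torus at a fixed fraction of its critical temperature. Deuchert, Napi\'orkowski and Ruba showed that the grand canonical Gibbs state is close in trace norm to a mixture of coherent states built from a one-mode $\Phi^4$ condensate and a Gaussian field, that this field converges to the Bogoliubov field, and that the particle positions are approximately a Cox process. We give a short, self-contained proof of their theorem. It uses no correlation inequalities, no c-number substitution and no a priori bounds on the interacting state. It also improves the error from $N^{-1/48}$ to $N^{-1/6}$.
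\end{abstract}

\maketitle

\section{Introduction}

At temperatures comparable to the critical one, a condensed Bose gas has a macroscopic number of particles both inside and outside the condensate. Lee and Yang \cite{LY} predicted that Bogoliubov theory survives in this situation if the total density is replaced by the density of the condensate. For the mean-field gas, Bogoliubov theory was justified at low temperature in \cite{Sei,LNSS}, and on the scale of the critical temperature by Deuchert, Nam and Napi\'orkowski \cite{DNN}. Deuchert, Napi\'orkowski and Ruba \cite[Theorem~1]{DNR} then approximated the Gibbs state by the coherent state quantization of a random field, and the associated point process by a Cox process.

The proof in \cite{DNR} starts from the trace norm approximation in \cite[Theorem~1]{DNN}, which carries most of the difficulty. That result rests on a variational analysis of the interacting state and on a correlation inequality derived from an infinite-dimensional version of Stahl's theorem. In \cite{DNR}, the resulting Bogoliubov state is compared with one that has a momentum cutoff, and the latter is written as a mixture of coherent states.

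In this article we prove \cite[Theorem~1]{DNR} from scratch by reversing the order of these steps. We pass to a classical field first and make the Bogoliubov approximation afterwards. The ideal gas is exactly a Gaussian mixture of coherent states. The interaction is a squared Hilbert norm of the particle density, and in a coherent state the particles form a Poisson process. It follows that the interacting state is close to the same mixture, reweighted by the classical Boltzmann factor. In the classical problem, Bogoliubov theory amounts to linearizing the density $|u|^2$ around the condensate, and one second moment computation controls the error.

The scheme of the first step is due to Liang \cite[Section~3]{Li1}, see also \cite{Li2}. He combines the coherent state representation of the free state \cite{Gl,Su} with the Golden--Thompson inequality and a Berezin--Lieb inequality for the relative entropy. His purpose is to derive nonlinear Gibbs measures, a problem treated earlier in \cite{LNR,FKSS}; the passage from free energies to states through Pinsker's inequality appears in \cite{LNR}. The Gaussian--Poisson description of the ideal gas goes back to Macchi \cite{Ma} and is also used in \cite{Lu}. The works \cite{Li1,Li2,Lu,LNR,FKSS} concern a regime without a macroscopic condensate. Our contribution is to make Liang's scheme work in the condensed phase, where the relative partition function tends to zero, to extract the condensate and the Bogoliubov field from the classical measure, and to locate the chemical potential by convexity.

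Apart from elementary facts, we use only three classical inequalities, which are stated in Appendix~\ref{app}. No result of \cite{DNN,DNR,Li1,Li2} is assumed.

\section{Setup and Main Result}

\subsection{Fock space and Hamiltonian}
Let $\Lambda=(\mathbb R/\mathbb Z)^3$, $\Lambda^*=2\pi\mathbb Z^3$ and $\Lambda_+^*=\Lambda^*\setminus\{0\}$. We write $\widehat f(p)=\int_\Lambda e^{-\mathrm ip\cdot x}f(x)\dd x$, and $L^2_+(\Lambda)$ for the functions in $L^2(\Lambda)$ with $\widehat f(0)=0$. The bosonic Fock space is $\mathscr F=\bigoplus_{n\ge0}\mathscr F_n$ with $\mathscr F_n=L^2_{\rm sym}(\Lambda^n)$, and $\mathcal N$ is its number operator. The Hamiltonian is given by
\begin{equation}
\mathcal H_N|_{\mathscr F_n}=\sum_{i=1}^n-\Delta_i+\frac1N\sum_{1\le i<j\le n}v(x_i-x_j),
\end{equation}
where $v$ is real and even, and
\begin{equation}\label{eq:v}
\widehat v\ge0,\qquad \widehat v(0)>0,\qquad \sum_{p\in\Lambda^*}(1+|p|)\widehat v(p)<\infty .
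\end{equation}
In particular, $v$ is continuous and $v(0)=\sum_p\widehat v(p)$. The coherent state of $u\in L^2(\Lambda)$ is
\begin{equation}\label{eq:coh}
\Omega_u=e^{-\|u\|^2/2}\bigoplus_{n\ge0}\frac{u^{\otimes n}}{\sqrt{n!}} ,
\end{equation}
where $\|u\|$ is the $L^2$ norm.

\subsection{Grand canonical Gibbs state}
We study
\begin{equation}
G_{\beta,N}=\frac{e^{-\beta(\mathcal H_N-\mu_{\beta,N}\mathcal N)}}{\Tr[e^{-\beta(\mathcal H_N-\mu_{\beta,N}\mathcal N)}]},
\qquad\text{with $\mu_{\beta,N}$ fixed by }\ \Tr[\mathcal NG_{\beta,N}]=N,
\end{equation}
in the limit
\begin{equation}\label{eq:limit}
N\to\infty,\qquad \frac{\beta}{\beta_c}\to\kappa\in(1,\infty),\qquad \beta_c=\frac1{4\pi}\Big(\frac{\zeta(3/2)}N\Big)^{2/3}.
\end{equation}
We set $g(\kappa)=1-\kappa^{-3/2}$. The chemical potential $\mu^\id<0$ of the ideal gas is defined by
\begin{equation}
\sum_{p\in\Lambda^*}\gamma_p=N,\qquad\text{where}\quad \gamma_p=\frac1{e^{\beta k_p}-1},\quad k_p=p^2-\mu^\id .
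\end{equation}
We also put $N_0=\gamma_0$, $N_+=N-N_0$ and $w_p=2\widehat v(p)N_0/N$.

\subsection{Point processes}
A configuration is a finite sum $\sum_j\delta_{x_j}$ with $x_j\in\Lambda$. For a measurable function $F$ of configurations, let $\mathsf M_F$ be the operator that multiplies by $F(\sum_{j=1}^n\delta_{x_j})$ on $\mathscr F_n$. The \textbf{point process} $\Theta_{\beta,N}$ of the Gibbs state is the random configuration with
\begin{equation}\label{eq:Theta}
\E[F(\Theta_{\beta,N})]=\Tr[\mathsf M_FG_{\beta,N}]
\end{equation}
for all bounded $F$. A \textbf{Cox process} directed by a random measure is, conditionally on that measure, a Poisson process with that intensity.

\subsection{Bogoliubov field and its approximation}
We use the parametrization of Gaussian fields from \cite{DNR}. Let $A\subset\Lambda_+^*$ contain exactly one point of each pair $\{p,-p\}$. Let $(\xi_p^\pm)_{p\in A}$ be independent circular complex Gaussians with $\E|\xi_p^\pm|^2=1$. Given two even sequences $\lambda^\pm_p>0$, $p\in\Lambda_+^*$, let $\mathsf X=\mathsf X[\lambda^+,\lambda^-]$ be the random Fourier series with $\widehat{\mathsf X}(0)=0$ and
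\begin{equation}\label{eq:X}
\widehat{\mathsf X}(p)=\frac{\sqrt{\lambda_p^+}\,\xi_p^++\sqrt{\lambda_p^-}\,\xi_p^-}{\sqrt2},\qquad
\widehat{\mathsf X}(-p)=\frac{\sqrt{\lambda_p^+}\,\overline{\xi_p^+}-\sqrt{\lambda_p^-}\,\overline{\xi_p^-}}{\sqrt2},\qquad p\in A .
\end{equation}
Up to conjugation, its only nonzero second moments are
\[
\E|\widehat{\mathsf X}(p)|^2=\tfrac12(\lambda_p^++\lambda_p^-),\qquad \E[\widehat{\mathsf X}(p)\widehat{\mathsf X}(-p)]=\tfrac12(\lambda_p^+-\lambda_p^-).
\]
The \textbf{Bogoliubov field} is
\begin{equation}
\Psi=\mathsf X[\ell^+,\ell^-],\qquad \ell_p^+=\frac1{p^2+2g(\kappa)\widehat v(p)},\qquad \ell_p^-=\frac1{p^2}.
\end{equation}

Fix a cutoff $p_c\to\infty$ with $p_c=O(N^{1/3})$, and let $\epsilon_p=\sqrt{k_p(k_p+w_p)}$. From now on, $\lambda_p^\pm=\gamma_p$ for $|p|>p_c$, and
\begin{equation}\label{eq:lambda}
\lambda_p^+=\frac{\epsilon_p}{2(k_p+w_p)}\coth\frac{\beta\epsilon_p}2-\frac12,\qquad
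\lambda_p^-=\frac{\epsilon_p}{2k_p}\coth\frac{\beta\epsilon_p}2-\frac12\qquad\text{for }0<|p|\le p_c .
\end{equation}
We define $\Phi_N=\mathsf X[\lambda^+,\lambda^-]$ and denote its law by $\PP_{\Phi_N}$. In the notation of \cite{DNR} we have $\lambda_p^\pm=\widetilde\gamma^{\rm Bog}(p)\pm\widetilde\alpha^{\rm Bog}(p)$, so this is exactly the field used there.

\subsection{Main result}
Let $\mathrm dz$ be Lebesgue measure on $\mathbb C$ divided by $\pi$. Following \cite{BDS,DNN}, the condensate is described by the probability density
\begin{equation}
g^\BEC(z)\propto\exp\Big(-\beta\Big(\frac{\widehat v(0)}{2N}|z|^4-\mu^\BEC|z|^2\Big)\Big).
\end{equation}

\begin{thm}[\textbf{Semiclassical approximation of Gibbs state and point process}]\label{thm:main}
Assume \eqref{eq:v} and \eqref{eq:limit}, and set $r_N=N^{-1/6}+p_c^{-3}$. The following holds for $N$ large enough.
\begin{enumerate}[label=(\alph*)]
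\item \textbf{Gibbs state.} The field $\Phi_N$ is well defined and lies in $L^2_+(\Lambda)$ almost surely. There is a unique $\mu^\BEC\in\mathbb R$ such that
\begin{equation}\label{eq:constraint}
\int_{\mathbb C}|z|^2g^\BEC(z)\dd z+\E\|\Phi_N\|^2=N .
\end{equation}
With this choice and $\phi_z=z+\frac z{|z|}\phi$, we have the trace norm bound
\begin{equation}\label{eq:main}
\Big\|G_{\beta,N}-\int|\Omega_{\phi_z}\rangle\langle\Omega_{\phi_z}|\,g^\BEC(z)\dd\PP_{\Phi_N}(\phi)\dd z\Big\|_1\lesssim r_N .
\end{equation}
\item \textbf{Bogoliubov field.} If $\Phi_N$ and $\Psi$ are built from the same variables $\xi_p^\pm$, then for all $s<-\frac12$ and $q\in[1,\infty)$,
\[
\lim_{N\to\infty}\E\big[\|\beta^{1/2}\Phi_N-\Psi\|_{H^s(\Lambda)}^q\big]=0 .
\]
\item \textbf{Point process.} Let $Z$ have density $g^\BEC$ and be independent of $\Phi_N$. Let $\widetilde\Theta_{\beta,N}$ be the Cox process directed by $\big||Z|+\Phi_N(x)\big|^2\dd x$. Then, for every bounded measurable function $F$ of configurations,
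\[
\big|\E[F(\Theta_{\beta,N})]-\E[F(\widetilde\Theta_{\beta,N})]\big|\lesssim r_N\|F\|_\infty .
\]
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item Theorem~\ref{thm:main} contains \cite[Theorem~1]{DNR}. There one takes $p_c\gtrsim N^{1/144}$, which gives $r_N\lesssim N^{-1/48}$, and $F$ in part (c) is a bounded function of $\int f\dd\Theta$. For the choice $p_c=N^{1/3}$ suggested in \cite{DNR}, and for any $p_c\gtrsim N^{1/18}$, we get $r_N\lesssim N^{-1/6}$.
\item The assumption $v\ge0$ made in \cite{DNN,DNR} is not needed.
\item We do not treat the case $\kappa\le1$, which is covered in \cite{DNN}. Nor do we reprove the moment bounds of \cite{DNN} that enter the applications in \cite[Theorems~2 and~3]{DNR}.
\end{enumerate}
\end{remark}

\subsection{Organization of the article}
Section~\ref{sec:eff} collects elementary facts about the ideal gas, the field $\Phi_N$ and the density $g^\BEC$. In Section~\ref{sec:proof} we replace the Gibbs state by a classical measure, analyze that measure, determine the chemical potential, and prove Theorem~\ref{thm:main}.

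\section{Effective theories}\label{sec:eff}

Throughout, $N$ is large, and implicit constants depend only on $v$, $\kappa$ and the constant in $p_c=O(N^{1/3})$. We write $a\sim b$ if $a\lesssim b\lesssim a$. The norm $\|\cdot\|_\TV$ is normalized to equal the $L^1$ distance of densities, and $\mathsf N(t)$ is the real Gaussian law with mean $t$ and variance $1$. We set
\begin{equation}\label{eq:scales}
\eta=(\beta N)^{-1/2}\sim N^{-1/6},\qquad \sigma=\sqrt{\frac N{\beta\widehat v(0)}},\qquad L=\frac{N_0}\sigma,\qquad h(y)=e^{-y^2/2}.
\end{equation}
Note that $\beta\sim\eta^4$ and $(\beta\sigma)^{-1}\sim\eta$.

For a finite signed measure $\rho$ on $\Lambda$ we define two Hilbert seminorms by
\begin{equation}\label{eq:norms}
\|\rho\|_+^2=\frac\beta N\sum_{p\in\Lambda_+^*}\widehat v(p)|\widehat\rho(p)|^2,\qquad
\|\rho\|_v^2=\frac{\widehat\rho(0)^2}{\sigma^2}+\|\rho\|_+^2=\frac\beta N\iint v(x-x')\dd\rho(x)\dd\rho(x').
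\end{equation}
Integrable functions, including constants, are identified with the measures of which they are the densities. For a probability measure $\nu$ on $L^2(\Lambda)$ we write
\[
\cQ(\nu)=\int|\Omega_u\rangle\langle\Omega_u|\dd\nu(u).
\]
By the triangle inequality, $\|\cQ(\nu)-\cQ(\nu')\|_1\le\|\nu-\nu'\|_\TV$.

\subsection{Ideal gas}
Let $K$ be the second quantization of $\beta(-\Delta-\mu^\id)$, and let $G^\id=e^{-K}/\Tr[e^{-K}]$. Let $\PP^\id$ be the law of the field $u$ whose Fourier coefficients are independent circular complex Gaussians with $\E|\widehat u(p)|^2=\gamma_p$. Then $\int\|u\|^2\dd\PP^\id=N$. The nonconstant part of $u$ is distributed as $\mathsf X[\gamma,\gamma]$, and we call its law $\PP_+$. We will often use that
\begin{equation}\label{eq:gamma}
\gamma_p\le\frac1{\beta k_p}\le\frac1{\beta p^2}\qquad\text{for }p\neq0 .
\end{equation}

\begin{lem}\label{lem:ideal}
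\begin{enumerate}[label=(\alph*)]
\item We have $N_0/N\to g(\kappa)$ and $\mu^\id\to0$. In particular, $L\sim\eta^{-1}$.
\item We have $G^\id=\cQ(\PP^\id)$.
\item Let $\Pi_u$ be the Poisson process with intensity $|u(x)|^2\dd x$. Then $\langle\Omega_u,\mathsf M_F\Omega_u\rangle=\E[F(\Pi_u)]$ whenever $F$ is bounded or nonnegative.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $\beta\to0$ and $0\le c\to0$, dominated convergence for Riemann sums gives
\[
\beta^{3/2}\sum_{p\in\Lambda_+^*}\frac1{e^{\beta p^2+c}-1}\longrightarrow\int_{\mathbb R^3}\frac1{e^{q^2}-1}\frac{\mathrm dq}{(2\pi)^3}=\frac{\zeta(3/2)}{(4\pi)^{3/2}}=N\beta_c^{3/2}.
\]
Taking $c=0$ shows $\limsup N_+/N\le\kappa^{-3/2}<1$. Hence $0<-\beta\mu^\id\le1/N_0\lesssim1/N$, and $\mu^\id\to0$. Taking $c=-\beta\mu^\id$ now shows $N_+/N\to\kappa^{-3/2}$.

(b) In the occupation number basis, $\Omega_u$ has the components $\prod_pe^{-|\widehat u(p)|^2/2}\,\widehat u(p)^{j_p}/\sqrt{j_p!}$. Integrating over the phases of the $\widehat u(p)$ shows that $\cQ(\PP^\id)$ is diagonal. Integrating over their moduli gives the entries $\prod_p\gamma_p^{j_p}(1+\gamma_p)^{-j_p-1}=\prod_p(1-e^{-\beta k_p})e^{-\beta k_pj_p}$, which are those of $G^\id$.

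(c) By \eqref{eq:coh}, both sides equal $e^{-\|u\|^2}\sum_n\frac1{n!}\int_{\Lambda^n} F(\sum_j\delta_{x_j})\prod_j|u(x_j)|^2\dd x_j$.
\end{proof}

\subsection{Bogoliubov approximation}
For $\phi\in L^2_+(\Lambda)$ define
\begin{equation}
D(\phi)=\big\|2\sqrt{N_0}\,\re\phi\big\|_+,\qquad B_0(\phi)=h(D(\phi)),\qquad \mathrm d\PP^\circ=\frac{B_0\dd\PP_+}{\int B_0\dd\PP_+}.
\end{equation}
If $\phi=\mathsf X[\gamma,\gamma]$, then by \eqref{eq:X} the Fourier coefficient of $\re\phi$ at $p\in A$ is $\sqrt{\gamma_p/2}\,\xi_p^+$. Therefore
\[
D(\phi)^2=2\sum_{p\in A}\beta w_p\gamma_p|\xi_p^+|^2 .
\]
By \eqref{eq:gamma} and Jensen's inequality,
\begin{equation}\label{eq:D}
\int D^2\dd\PP_+\lesssim1,\qquad \int B_0\dd\PP_+\sim1 .
\end{equation}
The weight $B_0$ only changes the variance of each $\xi_p^+$ from $1$ to $(1+\beta w_p\gamma_p)^{-1}$. Thus $\PP^\circ$ is the law of
\begin{equation}
\mathsf X[\gamma^\circ,\gamma],\qquad\text{where}\quad \gamma_p^\circ=\frac{\gamma_p}{1+\beta w_p\gamma_p}.
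\end{equation}
This is the field that our argument produces. The next lemma compares it with $\Phi_N$.

\begin{lem}\label{lem:field}
For all $p\in\Lambda_+^*$,
\begin{equation}\label{eq:ratio}
\Big|\frac{\lambda_p^+}{\gamma_p^\circ}-1\Big|+\Big|\frac{\lambda_p^-}{\gamma_p}-1\Big|\lesssim\widehat v(p)\Big(\beta+\frac{\mathds 1(|p|>p_c)}{p^2}\Big).
\end{equation}
Moreover, $0<\lambda_p^\pm\lesssim\gamma_p$, and
\begin{equation}\label{eq:fieldTV}
\big|\E\|\Phi_N\|^2-N_+\big|\lesssim\beta^{-1},\qquad \|\PP_{\Phi_N}-\PP^\circ\|_\TV\lesssim\beta+p_c^{-3}.
\end{equation}
\end{lem}

\begin{proof}
For $|p|>p_c$, the left side of \eqref{eq:ratio} equals $\beta w_p\gamma_p\le2\widehat v(p)/p^2$.

Let $|p|\le p_c$, and put $a=\beta k_p\lesssim1$ and $b=\beta w_p\le2\beta\widehat v(p)$. The function
\[
T(x)=\frac x2\coth\frac x2=\frac x{e^x-1}+\frac x2
\]
is Lipschitz on $(0,\infty)$ and satisfies $T\ge1$. Since $a\le\beta\epsilon_p\le a+b/2$, we get from \eqref{eq:lambda} that
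\[
(a+b)\lambda_p^+=T(\beta\epsilon_p)-\frac{a+b}2=a\gamma_p+O(b),\qquad a\lambda_p^-=T(\beta\epsilon_p)-\frac a2=a\gamma_p+O(b).
\]
Next, $T(a)\ge1$ gives $0\le1-a\gamma_p\le a/2$. Together with $\gamma_p^\circ\le1/a$, this shows
\[
(a+b)\gamma_p^\circ=a\gamma_p+b\gamma_p^\circ(1-a\gamma_p)=a\gamma_p+O(b).
\]
As $a\gamma_p=a/(e^a-1)\gtrsim1$ and $b\lesssim\beta$, both ratios in \eqref{eq:ratio} are $1+O(b)$. This proves \eqref{eq:ratio} and the bounds $0<\lambda_p^\pm\lesssim\gamma_p$.

By \eqref{eq:ratio} and $|\gamma_p^\circ/\gamma_p-1|\le2\widehat v(p)/p^2$, we have $|\lambda_p^\pm-\gamma_p|\lesssim\widehat v(p)\gamma_p\le\widehat v(p)/\beta$. Summing over $p$ gives the first bound in \eqref{eq:fieldTV}.

For the second bound, let $f_c$ be the circular complex Gaussian density of variance $c$. If $c\le c'$, then $f_{c'}\ge(c/c')f_c$, and so
\[
\|f_c-f_{c'}\|_{L^1}\le2(1-c/c')\le2(c'/c-1).
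\]
Total variation is subadditive over independent coordinates. Hence $\|\PP_{\Phi_N}-\PP^\circ\|_\TV$ is at most twice the sum over $p\in A$ of the left side of \eqref{eq:ratio}. By \eqref{eq:v}, this sum is $O(\beta+p_c^{-3})$.
\end{proof}

\subsection{Distribution of the condensate}
We parametrize $z\in\mathbb C\setminus\{0\}$ by
\begin{equation}\label{eq:polar}
z=e^{\mathrm i\theta}\sqrt{N_0+\sigma y},\qquad \theta\in[0,2\pi),\quad y>-L,\qquad\text{so that}\quad \mathrm dz=\sigma\dd y\,\frac{\mathrm d\theta}{2\pi}.
\end{equation}

\begin{lem}\label{lem:BEC}
Equation \eqref{eq:constraint} has a unique solution $\mu^\BEC$. Under the corresponding density $g^\BEC$, the phase $\theta$ is uniform and independent of $y$, and $\|\mathrm{Law}(y)-\mathsf N(0)\|_\TV\lesssim\eta$.
\end{lem}

\begin{proof}
The claim about $\theta$ follows from rotation invariance. Define $c$ by $N_0+\sigma c=N\mu^\BEC/\widehat v(0)$. Completing the square shows that $y$ has the law $\mathsf N(c)$ conditioned on $y>-L$. Its mean $M(c)$ is smooth and strictly increasing, because $M'(c)$ is the variance of $y$. For $|c|\le1$, the conditioning changes both the law and the mean by $O(e^{-L^2/4})=O(\eta)$.

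Equation \eqref{eq:constraint} reads $M(c)=(N_+-\E\|\Phi_N\|^2)/\sigma$, and the right side is $O(\eta)$ by \eqref{eq:fieldTV}. So there is a unique solution, and it satisfies $c=O(\eta)$. Finally, $\|\mathsf N(c)-\mathsf N(0)\|_\TV\le|c|$.
\end{proof}

\section{Semiclassical analysis and proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{From the Gibbs state to a classical measure}
For $t\in\mathbb R$ let
\[
\cE_t(\rho)=\tfrac12\|\rho-(N+\sigma t)\|_v^2,\qquad W_t=\mathsf M_{\cE_t}\ge0 .
\]
Expanding the square with \eqref{eq:norms} gives
\begin{equation}\label{eq:square}
K+W_t=\beta(\mathcal H_N-\mu(t)\mathcal N)+\text{const},\qquad \mu(t)=\mu^\id-\frac{v(0)}{2N}+\widehat v(0)\Big(1+\frac{\sigma t}N\Big).
\end{equation}
Thus $t$ is just a rescaled chemical potential. We define the quantum and classical objects
\begin{align*}
\cZ(t)&=\frac{\Tr[e^{-K-W_t}]}{\Tr[e^{-K}]},& G_t&=\frac{e^{-K-W_t}}{\Tr[e^{-K-W_t}]},\\
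\cZ_\cl(t)&=\int e^{-\cE_t(|u|^2)}\dd\PP^\id(u),& \mathrm d\nu_t(u)&=\frac{e^{-\cE_t(|u|^2)}}{\cZ_\cl(t)}\dd\PP^\id(u).
\end{align*}

The next proposition is a quantitative form of the argument in \cite[Section~3]{Li1}. The first-order estimate of the Boltzmann weight given there would produce an error of order $\eta$, which is the size of $\cZ_\cl$ itself. We therefore expand to second order.

\begin{prop}\label{prop:qc}
For all $t\in\mathbb R$, with $\delta=\beta v(0)/(2\cZ_\cl(t))$,
\[
|\ln\cZ(t)-\ln\cZ_\cl(t)|\le\delta,\qquad \|G_t-\cQ(\nu_t)\|_1\le2\sqrt\delta .
\]
\end{prop}

\begin{proof}
Fix $u\in L^2(\Lambda)$, and set $\rho=|u|^2-(N+\sigma t)$ and $R=\Pi_u-|u|^2$. By the formulas for the mean and variance of a Poisson sum, $\E\widehat R(p)=0$ and $\E|\widehat R(p)|^2=\|u\|^2$ for every $p$. Hence
\[
\E\langle\rho,R\rangle_v=0,\qquad \E\|R\|_v^2=\frac{\beta v(0)}N\|u\|^2 .
\]
The function $f(r)=\exp(-\frac12\|\rho+rR\|_v^2)$ satisfies $f'(0)=-\langle\rho,R\rangle_vf(0)$. By the Cauchy--Schwarz inequality and $xe^{-x/2}\le1$, it also satisfies
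\[
f''(r)\le\langle\rho+rR,R\rangle_v^2\,f(r)\le\|R\|_v^2 .
\]
So $\E f(1)\le f(0)+\frac12\E\|R\|_v^2$. With Lemma~\ref{lem:ideal}(c), we obtain
\begin{align}
\langle\Omega_u,W_t\Omega_u\rangle&=\tfrac12\E\|\rho+R\|_v^2=\cE_t(|u|^2)+\frac{\beta v(0)}{2N}\|u\|^2,\label{eq:W}\\
\langle\Omega_u,e^{-W_t}\Omega_u\rangle&=\E f(1)\le e^{-\cE_t(|u|^2)}+\frac{\beta v(0)}{2N}\|u\|^2.\label{eq:expW}
\end{align}

The operator $W_t$ is bounded on each $\mathscr F_n$. We apply the Golden--Thompson inequality \eqref{eq:GT} in each sector, and then use Lemma~\ref{lem:ideal}(b) and \eqref{eq:expW}. This gives
\begin{equation}\label{eq:upper}
\cZ(t)\le\Tr[e^{-W_t}G^\id]\le\cZ_\cl(t)+\frac{\beta v(0)}2\le e^\delta\cZ_\cl(t).
\end{equation}

Let $\Gamma=\cQ(\nu_t)$. Since $\nu_t\le\PP^\id/\cZ_\cl(t)$, we have $\int\|u\|^2\dd\nu_t\le N/\cZ_\cl(t)$ and $\Gamma\le G^\id/\cZ_\cl(t)$. In particular, $\Tr[K\Gamma]$, $\Tr[W_t\Gamma]$ and the entropy of $\Gamma$ are finite. The relative entropy $\mathcal S$ therefore satisfies
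\[
\mathcal S(\Gamma,G_t)=\mathcal S(\Gamma,G^\id)+\Tr[W_t\Gamma]+\ln\cZ(t).
\]
By the monotonicity \eqref{eq:mono} and by \eqref{eq:W},
\[
\mathcal S(\Gamma,G^\id)\le-\int\cE_t(|u|^2)\dd\nu_t-\ln\cZ_\cl(t),\qquad \Tr[W_t\Gamma]\le\int\cE_t(|u|^2)\dd\nu_t+\delta .
\]
Adding these bounds and using Pinsker's inequality \eqref{eq:Pinsker} and \eqref{eq:upper}, we find
\[
0\le\tfrac12\|\Gamma-G_t\|_1^2\le\mathcal S(\Gamma,G_t)\le\delta+\ln\cZ(t)-\ln\cZ_\cl(t)\le2\delta .
\]
This contains both claims.
\end{proof}

\subsection{Analysis of the classical measure}
Every $u$ with $\widehat u(0)\ne0$ can be written uniquely as $u=\phi_z$ with $z\neq0$ and $\phi\in L^2_+(\Lambda)$. With \eqref{eq:polar}, this gives coordinates $(\theta,y,\phi)$.

\begin{prop}\label{prop:cl}
The following holds uniformly for $|t|\le1$. We have $\cZ_\cl(t)\sim\eta$ and $|\frac{\mathrm d}{\mathrm dt}\ln\cZ_\cl(t)|\lesssim\eta$. Under $\nu_t$, the phase $\theta$ is uniform and independent of $(y,\phi)$, and
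\[
\|\mathrm{Law}(y,\phi)-\mathsf N(t)\otimes\PP^\circ\|_\TV\lesssim\eta .
\]
\end{prop}

\begin{proof}
The measure $\PP_+$ is invariant under multiplication by a phase. Hence, under $\PP^\id$, the variables $z$ and $\phi$ are independent, with laws $N_0^{-1}e^{-|z|^2/N_0}\dd z$ and $\PP_+$. We insert $|u|^2=|z|^2+2|z|\re\phi+|\phi|^2$ into \eqref{eq:norms} and obtain
\begin{equation}\label{eq:density}
e^{-\cE_t(|u|^2)}\dd\PP^\id=\frac1{eL}\,h\big(y-t+Y(\phi)\big)\,B(y,\phi)\dd y\dd\PP_+(\phi)\,\frac{\mathrm d\theta}{2\pi}.
\end{equation}
Here
\[
Y(\phi)=\frac{\|\phi\|^2-N_+}\sigma,\qquad B(y,\phi)=e^{-y/L}\,h\Big(\big\|2\sqrt{N_0(1+y/L)}\,\re\phi+|\phi|^2\big\|_+\Big)
\]
for $y>-L$, and $B=0$ for $y\le-L$. Note that $0\le B\le e$. The claim about $\theta$ follows from \eqref{eq:density}. We will show that $Y$ can be replaced by $0$, and $B$ by $B_0$.

For the rest of this proof, $\E$ denotes integration against $\PP_+$. By Wick's rule and \eqref{eq:gamma}, the Fourier coefficient of $|\phi|^2-N_+$ at any $p\in\Lambda^*$ has second moment
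\[
\sum_{q\neq0,-p}\gamma_q\gamma_{q+p}\le\sum_{q\ne0}\gamma_q^2\lesssim\beta^{-2}.
\]
Therefore
\begin{equation}\label{eq:wick}
\E[Y^2]+\E\big\||\phi|^2\big\|_+^2=\E\big\||\phi|^2-N_+\big\|_v^2\lesssim\frac{\beta v(0)}N\,\beta^{-2}\lesssim\eta^2 .
\end{equation}

The function $h$ is $1$-Lipschitz with values in $[0,1]$. For $y>-L$ we have $|e^{-y/L}-1|\le e|y|/L$ and $|\sqrt{1+y/L}-1|\le|y|/L$. It follows that
\[
|B(y,\phi)-B_0(\phi)|\le\frac{|y|}L\big(e+D(\phi)\big)+\big\||\phi|^2\big\|_+ .
\]
This also holds for $y\le-L$, where the left side is at most $1$. By \eqref{eq:D}, \eqref{eq:wick} and $L\sim\eta^{-1}$, we conclude that $\E|B-B_0|\lesssim\eta(1+|y|)$. For $\chi=h$ and for $\chi=h'$, we thus have
\begin{equation}\label{eq:key}
\int_{\mathbb R}\E\big|\chi(y-t+Y)B-\chi(y-t)B_0\big|\dd y
\le e\|\chi'\|_{L^1}\E|Y|+\int_{\mathbb R}|\chi(y-t)|\,\E|B-B_0|\dd y\lesssim\eta .
\end{equation}

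Let $J(t)=eL\cZ_\cl(t)=\int\E[h(y-t+Y)B]\dd y$. Since $B$ is bounded, we may differentiate under the integral. Using \eqref{eq:key} for both choices of $\chi$, together with $\int h'=0$ and \eqref{eq:D}, we get
\[
J(t)=\sqrt{2\pi}\,\E[B_0]+O(\eta)\sim1,\qquad J'(t)=O(\eta).
\]
This proves the claims about $\cZ_\cl$. Finally, by \eqref{eq:key} with $\chi=h$, the densities $h(y-t+Y)B$ and $h(y-t)B_0$ are at $L^1$ distance $O(\eta)$. Both have mass $\sim1$, so they remain at distance $O(\eta)$ after normalization. The normalized densities are those of $\mathrm{Law}(y,\phi)$ and $\mathsf N(t)\otimes\PP^\circ$.
\end{proof}

Since $\beta\sim\eta^4$, Propositions~\ref{prop:qc} and~\ref{prop:cl} give $\delta\lesssim\eta^3$ for $|t|\le1$. Consequently,
\begin{equation}\label{eq:combined}
\|G_t-\cQ(\nu_t)\|_1\lesssim\eta^{3/2},\qquad |\ln\cZ(t)-\ln\cZ(0)|\le C(\eta|t|+\eta^3)\qquad\text{for }|t|\le1,
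\end{equation}
with a constant $C>0$.

\subsection{The chemical potential}

\begin{lem}\label{lem:mu}
We have $G_{\beta,N}=G_{t_*}$ for some $t_*=O(\eta)$.
\end{lem}

\begin{proof}
We have $W_t=W_0-t(\mathcal N-N)/\sigma+t^2/2$, and $\mathcal N$ commutes with $K$ and $W_0$. Hence
\[
I(t):=\frac{t^2}2+\ln\cZ(t)-\ln\cZ(0)=\ln\Tr\big[e^{t(\mathcal N-N)/\sigma}G_0\big].
\]
By \eqref{eq:upper}, $I$ is finite on $\mathbb R$. As a cumulant generating function of a nonconstant variable, it is smooth and strictly convex, and $\sigma I'(t)=\Tr[\mathcal NG_t]-N$. By \eqref{eq:combined},
\[
I(\pm4C\eta)\ge4C^2\eta^2-C\eta^3>0=I(0).
\]
So the unique zero $t_*$ of $I'$ satisfies $|t_*|<4C\eta$. By \eqref{eq:square}, $\mu(t_*)=\mu_{\beta,N}$ and $G_{t_*}=G_{\beta,N}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main} (a)]
The claims about $\Phi_N$ and $\mu^\BEC$ follow from Lemmas~\ref{lem:field} and~\ref{lem:BEC}. The mixture in \eqref{eq:main} is $\cQ(\widetilde\nu)$, where $\widetilde\nu$ is the law of $\phi_z$ under $g^\BEC(z)\dd z\dd\PP_{\Phi_N}(\phi)$.

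Under both $\widetilde\nu$ and $\nu_{t_*}$, the phase $\theta$ is uniform and independent of $(y,\phi)$. We compare the two laws of $(y,\phi)$ with $\mathsf N(0)\otimes\PP^\circ$ in total variation. For $\widetilde\nu$, the distance is $O(\eta+\beta+p_c^{-3})$ by Lemmas~\ref{lem:field} and~\ref{lem:BEC}. For $\nu_{t_*}$, it is $O(\eta+|t_*|)=O(\eta)$ by Proposition~\ref{prop:cl} and Lemma~\ref{lem:mu}. With \eqref{eq:combined}, we conclude that
\[
\|G_{\beta,N}-\cQ(\widetilde\nu)\|_1\le\|G_{t_*}-\cQ(\nu_{t_*})\|_1+\|\nu_{t_*}-\widetilde\nu\|_\TV\lesssim\eta+p_c^{-3}\lesssim r_N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (b)]
It suffices to consider $q\ge2$. By \eqref{eq:X},
\[
\|\beta^{1/2}\Phi_N-\Psi\|_{H^s(\Lambda)}^2=\sum_{p\in A}\sum_\pm c_p^\pm|\xi_p^\pm|^2,\qquad c_p^\pm=(1+p^2)^s\Big(\sqrt{\beta\lambda_p^\pm}-\sqrt{\ell_p^\pm}\Big)^2 .
\]
By Minkowski's inequality, the $L^{q/2}$ norm of this random variable is at most $C_q\sum_{p,\pm}c_p^\pm$. For fixed $p$, Lemma~\ref{lem:ideal}(a) gives $\beta\gamma_p\to\ell_p^-$ and $\beta\gamma_p^\circ\to\ell_p^+$, so $c_p^\pm\to0$ by \eqref{eq:ratio}. By Lemma~\ref{lem:field} and \eqref{eq:gamma}, we also have $c_p^\pm\lesssim(1+p^2)^sp^{-2}$, which is summable for $s<-\frac12$. Dominated convergence completes the proof.
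\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (c)]
Since $|\phi_z|=\big||z|+\phi\big|$, Lemma~\ref{lem:ideal}(c) shows that $\E[F(\widetilde\Theta_{\beta,N})]=\Tr[\mathsf M_F\cQ(\widetilde\nu)]$. The claim follows from \eqref{eq:Theta}, \eqref{eq:main} and $\|\mathsf M_F\|\le\|F\|_\infty$.
\end{proof}

\appendix
\section{Three standard inequalities}\label{app}

We state the three results used in the proof of Proposition~\ref{prop:qc}. The relative entropy of two states on a separable Hilbert space is $\mathcal S(\Gamma,\Gamma')=\Tr[\Gamma(\ln\Gamma-\ln\Gamma')]$.

\smallskip\noindent\emph{Golden--Thompson inequality} \cite{Ru}. If $K$ is self-adjoint, $e^{-K}$ is trace class, and $W$ is bounded and self-adjoint, then
\begin{equation}\label{eq:GT}
\Tr[e^{-K-W}]\le\Tr[e^{-W}e^{-K}].
\end{equation}

\noindent\emph{Monotonicity of the relative entropy} \cite{Uh}, \cite[Chapter~5]{OP}. Composing two normal states of a von Neumann algebra with a normal, unital, completely positive map does not increase their relative entropy. We apply this to the map $T\mapsto\big(u\mapsto\langle\Omega_u,T\Omega_u\rangle\big)$ from $\mathcal B(\mathscr F)$ to $L^\infty(\nu')$. For probability measures $\nu\ll\nu'$ on $L^2(\Lambda)$, it gives
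\begin{equation}\label{eq:mono}
\mathcal S(\cQ(\nu),\cQ(\nu'))\le\int\ln\frac{\mathrm d\nu}{\mathrm d\nu'}\dd\nu .
\end{equation}

\noindent\emph{Pinsker's inequality} \cite[Chapters~1 and~5]{OP}. For any two states,
\begin{equation}\label{eq:Pinsker}
\tfrac12\|\Gamma-\Gamma'\|_1^2\le\mathcal S(\Gamma,\Gamma').
\end{equation}

\end{document}
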